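\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\supp}{supp}

\title{Optimal Inversion of the Cone Transform\\ and the Limits of Collimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Compton camera locates the origin of a photon only up to a cone. A collimated camera knows the direction, but discards most photons. We determine which is better, and by how much. For the weighted cone transform in $\R^n$ with Poisson data, we find the inversion formula of least variance and the exact asymptotics, constant included, of the smallest possible reconstruction error. Attenuation and restricted axes and opening angles are allowed. For sources of smoothness $s$ and exposure $N$, the squared error is of order $N^{-2s/(2s+2n-1)}$. The best order attainable by mechanical collimation, even with coded apertures redesigned during the scan, is $N^{-2s/(2s+2n)}$. We also find the sharp threshold for detecting a source of small radius $\delta$ on a strong background. A Compton camera needs an explicit multiple of $\sqrt{N\delta\log(1/\delta)}$ source photons, and a weighted backprojection attains this threshold. Every collimated camera needs at least of order $\sqrt N$.
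\end{abstract}

\section{Introduction}

A conventional $\gamma$-camera learns where a photon came from by absorbing the photons that arrive from other directions. \emph{Compton cameras} were proposed to avoid this loss \cite{Todd,Singh}. A photon scatters at a point $u$ of one detector and is absorbed in another. The two positions and the deposited energies give an axis $\beta$ and an angle $\psi$, and the photon must have been emitted on the cone with vertex $u$, axis $\beta$ and opening angle $\psi$. The mean of the data is therefore a \emph{cone transform} of the source distribution.

The cones with vertices on a surface in $\R^3$ form a five-dimensional family. The transform is thus overdetermined and has many inversion formulas, which differ on noisy data. Terzioglu \cite{T15} argued that weak signals call for formulas that use all the cones. This raises two questions. Which formula makes the best use of the photons? And, since a cone says less than a line, do the additional photons actually make a Compton camera better than a collimated one?

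Inversion formulas can be found in \cite{Cree,Basko,Smith,T15,KT} and in the survey \cite{TKK}. Sobolev estimates and range conditions are given in \cite{T19,TY}. Zhang \cite{Zhang} carried out the microlocal analysis of the weighted transform in $\R^3$, and attenuation is studied in \cite{WH}. These works concern the mean of the data. Particular Compton and collimated systems have been compared through numerical bounds and simulations \cite{Han,Fontana}. For the detection of small sources, Allmaras et al.\ \cite{ADHKK} observed that plain backprojection works better than filtered backprojection. They also derived a rule of thumb in the plane, under an independence assumption which, as they point out, does not hold. Minimax theory is available for the Radon transform \cite{JS,CT} and for sparse signals seen through flux-preserving matrices \cite{JRW}. We know of no such theory for the cone transform, and of no comparison that covers all collimators.

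In this paper, we answer both questions in every dimension $n\ge2$. Let $N$ be the exposure, which is proportional to the number of photons. For $n=3$ the orders of magnitude are as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & Compton camera & best collimator\\ \hline
squared error, smoothness $s$ & $N^{-2s/(2s+5)}$ & $N^{-2s/(2s+6)}$\\
photons to detect a source of radius $\delta$ & $\sqrt{N\delta\log(1/\delta)}$ & $\gtrsim\sqrt N$
\end{tabular}
\end{center}
For Compton cameras we also find the exact constants. They are expressed through one explicit function $\sigma(x,\omega)$, which measures the recorded cones that pass through $x$ with normal $\omega$.

In Section 2, we describe the data and introduce $\sigma$. Section 3 contains the optimal inversion formula and the exact error (Theorems \ref{T:formula} and \ref{T:minimax}). In Section 4, we prove the bound for collimators (Theorem \ref{T:barrier}) and treat Compton cameras of finite angular resolution. Detection is the subject of Section 5 (Theorem \ref{T:detect}). Auxiliary statements are proved in Section 6, and Section 7 discusses the scope of the results.

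\section{Definition and Basic Properties of the Recorded Cone Transform}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open convex set. The detector is a smooth hypersurface $\Gamma$, none of whose affine tangent hyperplanes meets $\Ob$. It need not be closed or connected. A sphere around $\Ob$ qualifies, and so do flat panels whose planes miss $\Ob$. Cones are parametrized by
$$y=(z,\psi)\in Y=\Gamma\times S^{n-1}\times(0,\pi),\qquad z=(u,\beta),\qquad dy=du\,d\beta\,d\psi.$$
We write $r=|x-u|$, $\theta=(x-u)/r$ and $\Psi(x,z)=\arccos(\beta\cdot\theta)$. Given a weight $w(x,u)$, smooth and positive near $\Ob\times\Gamma$, the \emph{cone transform} is
\begin{equation}\label{cone}
Cf(y)=\int\limits_{\Psi(x,z)=\psi}f\,w\,dS=\int f(x)\,\frac{w(x,u)}{r}\,\delta\big(\psi-\Psi(x,z)\big)\,dx.
\end{equation}
The transform of \cite{T15} has $w=1$. Photon transport with attenuation $a\in C_c^\infty(\R^n)$ leads to the \emph{physical weight}
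\begin{equation}\label{phys}
w=r^{2-n}\,|\theta\cdot\mathbf n(u)|\,\exp\Big(-\int_0^r a(u+t\theta)\,dt\Big),
\end{equation}
where $\mathbf n$ is the unit normal to $\Gamma$.

The \emph{acceptance} of the camera is a function $0\le\kappa\in C_c^\infty(Y)$. It accounts for the scattering law and for the size and efficiency of the detectors. A cone is \emph{recorded} if $\kappa(y)>0$. The data are the points $y_i$ of a Poisson process on $Y$ with intensity
\begin{equation}\label{model}
N\kappa(y)\big(b(y)+Cf(y)\big).
\end{equation}
Here $f$ is unknown, and $b>0$ is a known smooth function. It represents the background and, if desired, a reference source, in which case $f$ is the deviation from that source. Recall that for a Poisson process of intensity $\lambda$, the sum $\sum g(y_i)$ has mean $\int g\lambda$ and variance $\int|g|^2\lambda$.

We set
$$m=\kappa/b,\qquad A=C^*mC,\qquad \|h\|_A^2=\langle Ah,h\rangle=\int_Y m\,|Ch|^2\,dy.$$
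Our Fourier transform is $\hat h(\xi)=\int he^{-ix\cdot\xi}dx$, and $\omega=\xi/|\xi|$. The norm of $H^t(\R^n)$ is denoted by $\|\cdot\|_t$, and $\gamma=(n-1)/2$.

\begin{definition}
The \emph{information density} of the camera is
\begin{equation}\label{sigma}
\begin{split}
\sigma(x,\omega)=(2\pi)^{n-1}&\int_\Gamma w(x,u)^2\,\delta\big((x-u)\cdot\omega\big)\\
&\times\int_{-\pi}^{\pi}m\big(u,\,\theta\cos\psi+\omega\sin\psi,\,|\psi|\big)\,|\sin\psi|^{n-2}\,d\psi\,du.
\end{split}
\end{equation}
\end{definition}

Hyperplanes through $x$ meet $\Gamma$ transversally, so $\sigma$ is smooth. It is even in $\omega\in S^{n-1}$. It is positive exactly when some recorded cone passes through $x$ with normal $\omega$.

The next two lemmas follow the Guillemin--Sternberg approach to Radon transforms \cite{GS}; for $n=3$, compare \cite{Zhang}.

\begin{lemma}\label{L:normal}
In a neighborhood of $\Ob$, the kernel of $A$ has the form
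$$A(x,x+\rho v)=\rho^{-1}k(x,\rho,v),\qquad \rho>0,\quad v\in S^{n-1},$$
with $k\ge0$ smooth up to $\rho=0$. The operator $A$ is classical pseudodifferential of order $1-n$. Its principal symbol, which is the Fourier transform of $|v|^{-1}k(x,0,v/|v|)$ in $v\in\R^n$, equals $\sigma(x,\omega)|\xi|^{1-n}$.
\end{lemma}

In particular, $\|h\|_A\lesssim\|h\|_{-\gamma}$ for $h$ supported near $\Ob$. Moreover,
\begin{equation}\label{wave}
A(\chi e^{ix\cdot\xi})=|\xi|^{1-n}e^{ix\cdot\xi}\big(\sigma(x,\omega)\chi(x)+O(|\xi|^{-1})\big).
\end{equation}
The remainder estimate holds locally with all $x$-derivatives, uniformly for $\chi$ in a bounded subset of $C_c^\infty$.

\begin{definition}
The camera is \emph{complete} if $\sigma>0$ on $\Ob\times S^{n-1}$. It is \emph{injective} if $\kappa Cf=0$ implies $f=0$ for every $f\in C^\infty(\R^n)$ supported in $\Ob$. It is \emph{admissible} if it has both properties.
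\end{definition}

\begin{lemma}\label{L:stab}
For an admissible camera there is a neighborhood $\Omega'$ of $\Ob$ such that $\|h\|_A\asymp\|h\|_{-\gamma}$ for all $h\in H^{-\gamma}$ supported in $\Omega'$.
\end{lemma}

Injectivity usually follows from known results. Call a vertex $u$ \emph{full} if there is a nonempty open set of axes $\beta$ such that $\kappa(z,\Psi(x,z))>0$ for all $x\in\Ob$.

\begin{prop}\label{P:inj}
The camera is injective in each of the following cases.
\begin{enumerate}
\item The weight is $1$, or is \eqref{phys} with $a=0$, and every hyperplane meeting $\Ob$ contains a full vertex.
\item The weight is \eqref{phys} with any $a$, and every ray that starts in $\Ob$ and is parallel to a fixed two-dimensional plane hits a full vertex.
\end{enumerate}
\end{prop}

For example, let $\Gamma$ be a sphere concentric with a ball $\Omega$. Suppose that $\kappa>0$ whenever $\psi$ lies in an interval longer than the angular diameter of $\Omega$ as seen from $\Gamma$. This camera is admissible for $w=1$ and for every attenuation.

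\section{The Optimal Inversion Formula}

A linear inversion formula expresses $\hat f(\xi)$ as an integral of the cone data against a kernel. We first single out the best kernel.

\begin{theorem}\label{T:formula}
Let the camera be admissible.
\begin{enumerate}
\item For each $\xi\in\R^n$ there is $H_\xi\in L^2(\kappa\,dy)$ such that
\begin{equation}\label{formula}
\hat f(\xi)=\int_Y H_\xi(y)\,Cf(y)\,\kappa(y)\,dy\qquad\text{for all }f\in L^2(\Omega),
\end{equation}
and such that $v(\xi)=\int|H_\xi|^2\kappa b\,dy$ is the least possible among all kernels satisfying \eqref{formula}. It is given by $H_\xi=\overline{Cq_\xi}/b$, where $q_\xi\in H^{-\gamma}$ is supported in $\Ob$ and $Aq_\xi=e^{ix\cdot\xi}$ in $\Omega$.
\item As $|\xi|\to\infty$, uniformly in $\omega$,
\begin{equation}\label{var}
v(\xi)=|\xi|^{n-1}\Big(\int_\Omega\frac{dx}{\sigma(x,\omega)}+o(1)\Big).
\end{equation}
\end{enumerate}
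\end{theorem}

\begin{proof}
By Lemma \ref{L:stab}, the space $X$ of elements of $H^{-\gamma}$ supported in $\Ob$ is a Hilbert space under $\|\cdot\|_A$. Since $\Omega$ is convex, $C_c^\infty(\Omega)$ is dense in $X$. Let $q_\xi$ represent the functional $h\mapsto\hat h(\xi)$ on $X$. Then \eqref{formula} holds and
$$v(\xi)=\|q_\xi\|_A^2=\sup_{0\ne h\in X}\frac{|\hat h(\xi)|^2}{\|h\|_A^2}.$$
Any other kernel $H$ satisfies $|\hat h(\xi)|^2\le\|h\|_A^2\int|H|^2\kappa b\,dy$ by the Cauchy--Schwarz inequality. This proves the first part.

Let $0\le\chi\le1$ be a cutoff that equals $1$ near $\Ob$ and is supported where $\sigma>0$. Put $p=|\xi|^{n-1}\chi\sigma^{-1}e^{ix\cdot\xi}$. By \eqref{wave},
$$\|p\|_A^2=|\xi|^{n-1}\Big(\int\frac{\chi^2}{\sigma}\,dx+O(|\xi|^{-1})\Big),\qquad
\|\chi^2e^{ix\cdot\xi}-\chi Ap\|_\gamma=O(|\xi|^{\gamma-1}).$$
For $h\in X$ we have $\hat h(\xi)=\langle h,Ap\rangle+\langle h,\chi^2e^{ix\cdot\xi}-\chi Ap\rangle$. Lemma \ref{L:stab} then gives
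$$|\hat h(\xi)|\le\|h\|_A\big(\|p\|_A+O(|\xi|^{\gamma-1})\big).$$
Shrinking the support of $\chi$ to $\Ob$, we obtain the upper bound in \eqref{var}. For the lower bound, take $h=\chi\sigma^{-1}e^{ix\cdot\xi}$ in the supremum, with $\chi\in C_c^\infty(\Omega)$ increasing to $1$.
\end{proof}

Thus the cones are backprojected with the weight $1/b$, and then a filter with principal symbol $|\xi|^{n-1}/\sigma$ is applied. With a frequency cutoff $R$, the reconstruction from counts is
\begin{equation}\label{est}
f_N(x)=\frac1{(2\pi)^n}\int\limits_{|\xi|<R}\Big(1-\frac{|\xi|^s}{R^s}\Big)\Big[\frac1N\sum_iH_\xi(y_i)-\int_Y H_\xi\,\kappa b\,dy\Big]e^{ix\cdot\xi}\,d\xi.
\end{equation}
Since $H_\xi$ is continuous in $\xi$ with values in $L^2(\kappa\,dy)$, it can be taken jointly measurable.

We now compare \eqref{est} with all methods, linear or not. Fix $s>n/2$ and $L,\eta>0$. Let $\mathcal F$ be the set of real $f$ supported in $\Ob$ for which the intensity is nonnegative, $|f|\le\eta$, and
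$$|f|_s^2:=(2\pi)^{-n}\int|\xi|^{2s}|\hat f(\xi)|^2\,d\xi\le L^2.$$
The smallest possible error is
$$\mathcal E_N=\inf_{\tilde f}\,\sup_{f\in\mathcal F}\E_f\|\tilde f-f\|_0^2,$$
where $\tilde f$ ranges over all measurable functions of the data. Put $d=2n-1$, $\alpha=2s/(2s+d)$, and
\begin{equation}\label{V}
V=\frac1{(2\pi)^n}\int_\Omega\int_{S^{n-1}}\frac{d\omega\,dx}{\sigma(x,\omega)},\qquad
\mathcal P(V)=\frac{2s+d}{d}\,L^2\Big(\frac{sV}{(s+d)(2s+d)L^2}\Big)^{\alpha}.
\end{equation}

\begin{theorem}\label{T:minimax}
\begin{enumerate}
\item For every camera, with $V=\infty$ allowed,
$$\liminf_{N\to\infty}N^\alpha\mathcal E_N\ge\mathcal P(V).$$
\item For an admissible camera, define $R$ by
\begin{equation}\label{R}
R^{2s+d}=\frac{(s+d)(2s+d)L^2N}{sV}.
\end{equation}
Then, with $c_0=\sup_{\supp\kappa}(C1_\Omega)/b$,
$$\limsup_{N\to\infty}N^\alpha\sup_{f\in\mathcal F}\E_f\|f_N-f\|_0^2\le(1+c_0\eta)\,\mathcal P(V).$$
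\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For an admissible camera, $\mathcal E_N\asymp N^{-\alpha}$ for every $\eta$, and $\mathcal P(V)$ is the exact constant in the limit $\eta\to0$. This limit describes a source that is weak relative to the background, or close to the reference source.

\item The camera enters only through $V/N$. Discarding any open set of recorded cones that meet $\Omega$ lowers $\sigma$, and so strictly increases a finite $V$. This makes precise the principle of \cite{T15} that all the data should be used.

\item Using all the data is not enough. Suppose a formula begins by integrating out $\psi$ against a fixed weight $p(z,\psi)$, as those of \cite{T15} do. Let it recover the coefficients of $f$ along orthonormal functions $e_1,\dots,e_J\in L^2(\Omega)$ with kernels $k_j(z)p(z,\psi)$. Put $B(z)=\int p^2\kappa b\,d\psi$ and $G(z,x)=(p\kappa)(z,\Psi)\,w/r$. By \eqref{cone}, $\int_\Omega G^2dx\lesssim B(z)$. The Cauchy--Schwarz and Bessel inequalities give
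$$J^2=\Big(\sum_j\int k_j(z)\langle G(z,\cdot),e_j\rangle\,dz\Big)^2\lesssim\sum_j\int k_j^2B\,dz.$$
The total variance at $f=0$ is therefore $\gtrsim J^2/N$. For $J$ disjoint smooth bumps of width $\asymp J^{-1/n}$, the optimal kernels have total variance $\lesssim\sum\|e_j\|_\gamma^2/N\asymp J^{2-1/n}/N$.
\end{enumerate}
\end{remark}

The filter $1-|\xi|^s/R^s$ is Pinsker's \cite{Pinsker}. For the lower bound we follow the method of \cite{BL}, localized in both $x$ and $\xi$. It uses the \emph{van Trees inequality} \cite{GL}. Let the parameters $\vartheta_j$ of a smooth family of distributions be independent random variables with smooth compactly supported densities $\pi_j$. Then every estimator satisfies
\begin{equation}\label{VT}
\E(\tilde\vartheta_j-\vartheta_j)^2\ge\Big(\E I_j+\int\frac{(\pi_j')^2}{\pi_j}\Big)^{-1}.
\end{equation}
Here the expectation includes the parameters, and $I_j$ is the Fisher information for $\vartheta_j$. For a Poisson process of intensity $\lambda$, one has $I_j=\int(\partial\lambda/\partial\vartheta_j)^2/\lambda$.

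\begin{proof}[Proof of Theorem \ref{T:minimax}]
\emph{Upper bound.} The bracket in \eqref{est} has mean $\hat f(\xi)$ and variance at most $(1+c_0\eta)v(\xi)/N$. By Plancherel's theorem and \eqref{var},
$$\E_f\|f_N-f\|_0^2\le L^2R^{-2s}+(1+c_0\eta+o(1))\frac{VR^d}{N}\int_0^1(1-t^s)^2t^{d-1}dt.$$
Equation \eqref{R} says that
\begin{equation}\label{balance}
L^2R^{-2s}=\frac{VR^d}{N}\int_0^1t^s(1-t^s)t^{d-1}dt.
\end{equation}
So the error is at most $1+c_0\eta+o(1)$ times
\begin{equation}\label{value}
\frac{VR^d}{N}\int_0^1(1-t^s)t^{d-1}dt=\frac{2s+d}{d}L^2R^{-2s}=\mathcal P(V)N^{-\alpha}.
\end{equation}

\emph{Lower bound.} Fix a small $\eps>0$, on which the constants below may depend. Choose finitely many disjoint open cubes $Q\subset\Omega$ of side $(1+\eps)\rho$ whose closures cover the points of $\Omega$ at distance more than $\eps$ from $\partial\Omega$. Take them so small that $\sigma(\cdot,\omega)$ varies by at most $\eps$ on each. Choose real $\chi_Q\in C_c^\infty(Q)$ with $\sum_{k\in\mathbb Z^n}\chi_Q(x+\rho k)^2=\rho^{-n}$. By periodization, the functions
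$$e_j=\chi_Q(x)\big(\cos(x\cdot\xi)+\sin(x\cdot\xi)\big),\qquad j=(Q,\xi),\quad\xi\in(2\pi/\rho)\mathbb Z^n,$$
are orthonormal. Set
$$\sigma_Q(\omega)=\eps+\int\chi_Q^2\,\sigma(x,\omega)\,dx,\qquad V_\eps=\Big(\frac\rho{2\pi}\Big)^n\sum_Q\int_{S^{n-1}}\frac{d\omega}{\sigma_Q(\omega)}.$$
Since $\sigma_Q\le\sigma+2\eps$ on $Q$, monotone convergence gives $\liminf_{\eps\to0}V_\eps\ge V$.

Define $R$ by \eqref{R} with $V_\eps$ in place of $V$. Keep only the indices with $\eps R\le|\xi|<R$, and put $a_j=|\xi|^{n-1}/(N\sigma_Q(\omega))$. By \eqref{wave} and the evenness of $\sigma$, uniformly in $j$,
\begin{equation}\label{diag}
N\|e_j\|_A^2\le\frac{1+o(1)}{a_j}.
\end{equation}
Also $|e_j|_s^2=(1+o(1))|\xi|^{2s}$. For continuous $g$, Riemann sums give
\begin{equation}\label{sums}
\sum_ja_j\,g(|\xi|/R)=\frac{V_\eps R^d}{N}\Big(\int_\eps^1g(t)t^{d-1}dt+o(1)\Big).
\end{equation}

Cutting off and rescaling the Gaussian, we obtain an even smooth compactly supported density $\pi_0$ with variance $1$ and $\int(\pi_0')^2/\pi_0\le1+\eps$. Let $\zeta_j$ be independent with this density, and consider the random source
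$$f=\sum_j\vartheta_je_j,\qquad\vartheta_j=t_j\zeta_j,\qquad t_j^2=(1-\eps)\,a_j\Big(\frac{R^s}{|\xi|^s}-1\Big).$$
There are $O(R^n)$ terms, and $t_j^2\lesssim R^{-2s-n}$. Hence, for every realization,
\begin{equation}\label{small}
\|f\|_0\lesssim R^{-s},\qquad\sup|f|\lesssim R^{n/2-s}\to0.
\end{equation}
By \eqref{sums} and \eqref{balance}, $\E|f|_s^2\le(1-\eps+o(1))L^2$. On the span of the $e_j$ we have $|h|_s\lesssim R^s\|h\|_0$. So $|f|_s^2$ is a quadratic form in $\zeta$ whose matrix has size $O(R^n)$ and operator norm $O(R^{-n})$. Its variance is bounded by a multiple of the squared Hilbert--Schmidt norm, which is $O(R^{-n})$. Therefore $f\in\mathcal F$ with probability tending to one.

Now let $\tilde f$ be any estimator. Project it onto a ball in $L^2$ of radius $O(R^{-s})$ that contains all realizations of $f$. This does not increase the error for any realization. The event $f\notin\mathcal F$ then contributes $o(R^{-2s})$ to the average error. By \eqref{diag} and \eqref{small},
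$$I_j=N\int\frac{\kappa\,(Ce_j)^2}{b+Cf}\,dy\le\frac{1+o(1)}{a_j}.$$
Bessel's inequality and \eqref{VT} thus yield, for large $N$,
$$\mathcal E_N+o(R^{-2s})\ge\sum_j\Big(\frac{1+\eps}{a_j}+\frac{1+\eps}{t_j^2}\Big)^{-1}\ge\frac{1-\eps}{1+\eps}\sum_ja_j\Big(1-\frac{|\xi|^s}{R^s}\Big).$$
We evaluate the last sum by \eqref{sums} and compare with \eqref{value}. Letting $N\to\infty$ and then $\eps\to0$ completes the proof.
\end{proof}

\begin{corollary}
For an admissible camera in $\R^3$, the upper and lower limits of $N^{2s/(2s+5)}\mathcal E_N$ both tend, as $\eta\to0$, to
$$\frac{2s+5}{5}\,L^2\Big(\frac{sV}{(s+5)(2s+5)L^2}\Big)^{2s/(2s+5)}.$$
\end{corollary}

\section{Comparison with Mechanical Collimation}

A collimator can only remove photons, so the response of a detector element to a point source stays bounded, whatever the design. This is the only property that we will use.

\begin{definition}
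Fix $b_*>0$ and a standard measure space $(Z,\mu)$ with $\mu(Z)\le M$. An \emph{instrument of capacity $M$} consists of a measurable response $0\le k(z,x)\le1$ on $Z\times\Omega$ and an integrable background
\begin{equation}\label{bg}
b(z)\ge b_*\int_\Omega k(z,x)\,dx.
\end{equation}
In time $t$ it produces a Poisson process on $(Z,\mu)$ with intensity
$$t\Big(b(z)+\int_\Omega k(z,x)f(x)\,dx\Big).$$
A \emph{strategy of exposure $N$} consists of any finite number of stages of total duration at most $N$. At each stage, $k$, $b$ and $t$ may be chosen as measurable functions of the earlier counts.
\end{definition}

For a collimated camera, $Z$ is the detector surface. The response is $|x-u|^{1-n}$ times a factor in $[0,1]$ that describes the mask, the attenuation and the angle of incidence. After normalization, the capacity is
$$M=(\text{detector area})\times(\text{distance to }\Omega)^{1-n},$$
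independently of the mask. Parallel holes, pinholes, slats, coded apertures and moving detectors are all included, with perfect position resolution. Condition \eqref{bg} holds if the reference source is at least $b_*$ on $\Omega$. It also holds if an ambient flux, bounded below in all directions, passes through the same mask.

A Compton camera that reports $\psi$ only in bins of length $\eps$ is an instrument of capacity $O(1/\eps)$. Its outputs are triples $(u,\beta,\text{bin})$, and its response is $\kappa(z,\Psi)w/r$ times the indicator that $\Psi$ lies in the bin.

\begin{theorem}\label{T:barrier}
There is $c>0$, depending only on $n,s,L,\eta,\Omega$ and $b_*$, such that for $MN\ge1$, every strategy of capacity $M$ and exposure $N$ and every estimator $\tilde f$ satisfy
$$\sup_{f\in\mathcal F}\E_f\|\tilde f-f\|_0^2\ge c\,(MN)^{-2s/(2s+2n)}.$$
\end{theorem}

\begin{proof}
Let $R=(MN)^{1/(2s+2n)}$. Take $J\asymp R^n$ translates $e_j$ of a smooth bump dilated to width $\asymp1/R$, with disjoint supports in $\Omega$ and $\|e_j\|_0=1$. Let
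$$f=\sum_j\vartheta_je_j,\qquad\vartheta_j=c_1R^{-s-n/2}\zeta_j,$$
where the $\zeta_j$ are independent with a fixed smooth density on $[-1,1]$ of finite information. For each integer $l\ge0$ we have $|f|_l\lesssim c_1R^{l-s}$, so $|f|_s\lesssim c_1$ by interpolation. Hence for small $c_1$ every realization lies in $\mathcal F$ and satisfies $|f|\le b_*/2$.

The likelihood is a product over the stages. The score of each stage has mean zero given the past, so the informations add:
$$I_j=\E_f\sum_{\text{stages}}t\int_Z\frac{\langle k(z,\cdot),e_j\rangle^2}{b(z)+\langle k(z,\cdot),f\rangle}\,d\mu(z),$$
with $0/0=0$. By Bessel's inequality, the sum of the numerators over $j$ is at most $\int_\Omega k^2\,dx\le\int_\Omega k\,dx$. By \eqref{bg}, the denominator is at least $\frac12b_*\int_\Omega k\,dx$. Therefore
\begin{equation}\label{trace}
\sum_jI_j\le 2MN/b_*.
\end{equation}
Now \eqref{VT} and the Cauchy--Schwarz inequality give
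$$\E\|\tilde f-f\|_0^2\ge\sum_j\frac1{\E I_j+O(R^{2s+n})}\gtrsim\frac{J^2}{MN+JR^{2s+n}}\asymp R^{-2s}.\qedhere$$
\end{proof}

The bound is attained in both of the examples above.

\begin{prop}\label{P:attain}
\begin{enumerate}
\item With no attenuation and a constant ambient flux, a collimated spherical detector around $\Ob$ attains a squared error $O(N^{-2s/(2s+2n)})$ on $\mathcal F$.
\item An admissible Compton camera that reports $\psi$ in bins of length $\eps\lesssim N^{-1/(2s+2n-1)}$ attains a squared error $O(N^{-2s/(2s+2n-1)})$ on $\mathcal F$.
\end{enumerate}
\end{prop}

\begin{remark}
To reach a squared error $R^{-2s}$, that is, to resolve details of size $1/R$, a Compton camera needs an exposure of order $R^{2s+2n-1}$. The best collimator needs $R^{2s+2n}$. The gain is one factor of $R$ in every dimension, although a collimator of angular aperture $1/R$ passes only a fraction $R^{1-n}$ of the photons. With angular resolution $\eps$, the gain is at most of order $1/\eps$, and this order is reached when $\eps\asymp1/R$.
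\end{remark}

\section{Detection of Small Low Emission Sources}

We return to the model \eqref{model} and assume only that a recorded cone passes through each point of $\Ob$. Let $\phi\ge0$ be smooth, supported in the unit ball, and of integral $1$. Put $\phi_x=\delta^{-n}\phi((\cdot-x)/\delta)$. We test $f=0$ against $f=(S/N)\phi_x$, where the location $x\in\Ob$ is unknown. Thus $S$ is proportional to the number of source photons, and $N$ to the number of background photons.

Denote the two laws by $\PP_0$ and $\PP_{x,S}$, and set $g_x=C\phi_x/b$. The Kullback--Leibler divergence of $\PP_{x,S}$ from $\PP_0$ is
$$D(x,S)=N\int_Y F(Sg_x/N)\,\kappa b\,dy,\qquad F(t)=(1+t)\log(1+t)-t.$$
It is continuous and increases strictly from $0$ to $\infty$ with $S$. For $\lambda>0$, define $S_\lambda(x)$ by
$$D(x,S_\lambda(x))=\lambda n\ell,\qquad\ell=\log(1/\delta).$$
We will also use the positive continuous function
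$$E(x)=(2\pi)^{-n}\int\sigma(x,\omega)\,|\xi|^{1-n}|\hat\phi(\xi)|^2\,d\xi$$
and the normalized weighted backprojection
$$B_x=\frac{\sum_ig_x(y_i)-N\int g_x\,\kappa b\,dy}{\sqrt N\,\|\phi_x\|_A}.$$

\begin{theorem}\label{T:detect}
Let $\delta\to0$ and $N\delta\ge1$.
\begin{enumerate}
\item If $\lambda>1$, there is a test whose probabilities of a false alarm and of a miss tend to zero, uniformly in $x\in\Ob$ and $S\ge S_\lambda(x)$.
\item If $\lambda<1$, then for every test the probability of a false alarm plus the largest probability of missing a source $(x,S_\lambda(x))$ is at least $1-o(1)$.
\item If $N\delta/\ell\to\infty$, then, uniformly in $x$,
$$S_\lambda(x)\sim\sqrt{\frac{2\lambda n\,N\delta\log(1/\delta)}{E(x)}},$$
and the first part is achieved by thresholding the maximum of $B_x$ over a grid.
\item Consider instead any strategy of capacity $M$ and exposure $N$, and a closed ball $U\subset\Omega$. If $S=o(\sqrt{N/M})$, then the total variation distance between $\PP_0$ and $\PP_{x,S}$ tends to zero for all $x\in U$ outside a set of measure $o(1)$.
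\end{enumerate}
\end{theorem}

The third part proves the optimality of backprojection, with a suitable weight, that the experiments of \cite{ADHKK} suggested. The fourth shows that no collimator improves on the order $\sqrt N$ of the fluctuations of the total count. The proof of the second part uses Ingster's truncated second moment method \cite{IS}.

\begin{proof}
By Lemma \ref{L:normal} and rescaling, $\delta\|\phi_x\|_A^2\to E(x)$ uniformly. The bound $A(x,x')\lesssim|x-x'|^{-1}$ also gives
\begin{align}
\langle A\phi_x,\phi_{x'}\rangle&\lesssim|x-x'|^{-1}&&\text{if }|x-x'|\ge4\delta,\label{far}\\
\|\phi_x-\phi_{x'}\|_A^2&\lesssim\delta^{-3}|x-x'|^2&&\text{if }|x-x'|\le\delta.\label{near}
\end{align}
We will use that the divergence of a Poisson process with intensity $\lambda_0$ from one with intensity $\lambda_1$ is at most $\int(\lambda_0-\lambda_1)^2/\lambda_1$. Small divergence implies small total variation distance.

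Let $S=S_\lambda(x)$, $\tau=S/(N\delta)$ and $t_x=Sg_x/N$. A cone meets a ball of radius $\delta$ in a set of area $O(\delta^{n-1})$, so $0\le t_x\lesssim\tau$ on $\supp\kappa$. Since $F(t)\ge t^2/(2+2t)$, the definition of $S_\lambda$ implies
\begin{equation}\label{tau}
N\delta\tau^2\lesssim\ell(1+\tau),\qquad\text{and hence}\qquad\tau\lesssim\ell,\quad S^2/N\lesssim\delta\ell^2.
\end{equation}
The logarithm of the likelihood ratio is
$$\Lambda_x=\sum_i\log\big(1+t_x(y_i)\big)-N\int t_x\,\kappa b\,dy.$$
Under $\PP_{x,S}$ it has mean $\lambda n\ell$. Its variance is $O(\ell\log\ell)$, because
$$(1+t)\log^2(1+t)\lesssim\big(1+\log(1+t)\big)F(t).$$
Thus, uniformly in $x$,
\begin{equation}\label{conc}
\Lambda_x/\ell\to\lambda n\quad\text{in }\PP_{x,S_\lambda(x)}\text{-probability}.
\end{equation}
For $\lambda\ne1$, fix $\lambda'$ strictly between $1$ and $\lambda$.

\emph{Part 1.} Cover $\Ob$ by $O(\delta^{-n}\ell^{2n})$ closed subsets of diameter at most $\delta/\ell^2$. In each, choose a point $x'$ where $S_\lambda$ is smallest. Raise an alarm if $\Lambda_{x'}>\lambda'n\ell$ for some $x'$. Since $\E_0e^{\Lambda_{x'}}=1$, a false alarm has probability $O(\delta^{(\lambda'-1)n}\ell^{2n})\to0$.

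Let $x$ lie in the subset of $x'$, and let $S\ge S_\lambda(x)\ge S':=S_\lambda(x')$. Additional photons cannot decrease any of the statistics, so it suffices to treat $\PP_{x,S'}$. By \eqref{near} and \eqref{tau}, its divergence from $\PP_{x',S'}$ is at most
$$(S'^2/N)\,\|\phi_x-\phi_{x'}\|_A^2\lesssim\ell^{-2}.$$
Now \eqref{conc} shows that the alarm is raised with probability tending to one.

\emph{Part 2.} Choose $J\gtrsim\delta^{-n}\ell^{-3n}$ points $x\in\Omega$ at mutual distances at least $\delta\ell^3$. Let
$$W=\frac1J\sum_xe^{\Lambda_x},\qquad W'=\frac1J\sum_xe^{\Lambda_x}1_{\{\Lambda_x\le\lambda'n\ell\}}.$$
By \eqref{conc}, $\E_0W'\to1$. For $x\ne x'$, the exponential formula for Poisson processes, \eqref{far} and \eqref{tau} give
$$\E_0e^{\Lambda_x+\Lambda_{x'}}=\exp\Big(\frac{S_\lambda(x)S_\lambda(x')}{N}\langle A\phi_x,\phi_{x'}\rangle\Big)=1+O(1/\ell).$$
The diagonal terms contribute at most $J^{-1}\delta^{-\lambda'n}\to0$ to $\E_0W'^2$. So $W'\to1$ in $L^2(\PP_0)$. Since $W\ge W'$ and $\E_0W=1$, we get $\E_0|W-1|\to0$. The average of the $J$ alternatives therefore approaches $\PP_0$ in total variation, which proves the claim.

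\emph{Part 3.} Now \eqref{tau} gives $\tau\to0$, so $D(x,S)\sim S^2E(x)/(2N\delta)$ at $S=S_\lambda(x)$. This is the stated asymptotic formula. Under $\PP_0$, the statistic $B_x$ has mean $0$ and variance $1$, and each photon contributes $O((N\delta)^{-1/2})=o(\ell^{-1/2})$. Bernstein's inequality yields
$$\PP_0\big(B_x>\sqrt{2\lambda'n\ell}\big)\le\delta^{\lambda'n-o(1)}.$$
Under $\PP_{x,S_\lambda(x)}$, it has mean $(1+o(1))\sqrt{2\lambda n\ell}$ and variance $1+o(1)$. The proof of the first part now applies with $B_x$ in place of $\Lambda_x$.

\emph{Part 4.} By the chain rule, the divergence of $\PP_0$ from $\PP_{x,S}$ is at most
$$\frac{S^2}{N^2}\,\E_0\sum_{\text{stages}}t\int_Z\frac{\langle k(z,\cdot),\phi_x\rangle^2}{b(z)}\,d\mu(z).$$
The expectation is taken under $\PP_0$, which does not depend on $x$. For small $\delta$, Young's inequality gives $\int_U\langle k,\phi_x\rangle^2dx\le\int_\Omega k^2dx\le b/b_*$. So the integral of the divergence over $U$ is at most $S^2M/(b_*N)\to0$, and Markov's inequality finishes the proof.
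\end{proof}

\section{Proofs of Some Auxiliary Statements}

\subsection{Proof of Lemma \ref{L:normal}}

We work in a small convex neighborhood of $\Ob$ that misses the tangent hyperplanes at all vertices occurring in $\supp\kappa$. Let $P=\cos\Psi=\beta\cdot\theta$, and let primes denote evaluation at $x'$. By \eqref{cone}, the kernel of $A$ is the measure
\begin{equation}\label{kernel}
A(x,x')=\int m(z,\Psi)\sin\Psi\;\frac{ww'}{rr'}\;\delta(P'-P)\,dz.
\end{equation}
On the support of the integrand, $\beta\ne\pm\theta$, so $\nabla_xP=(\beta-P\theta)/r\ne0$. For fixed $z$, the integrand is therefore a smooth density on a hypersurface in $(x,x')$. It gives no mass to the diagonal, whose dimension is $n<2n-1$.

Put $x'=x+\rho v$. Then $P'-P=\rho\Phi$, where $\Phi=\beta\cdot G$ and $G=(\theta'-\theta)/\rho$ is smooth up to $\rho=0$. We claim that $d_z\Phi\ne0$ wherever $\Phi=0$. If $G\ne0$, then $G\perp\beta$, and $G$ is the gradient of $\Phi$ in $\beta\in S^{n-1}$. If $G=0$, then $v=\pm\theta$ and $r'=r\pm\rho$. Since $\nabla_uP=-\nabla_xP$, we find, also at $\rho=0$,
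$$\nabla_u\Phi=\pm\frac{\beta-P\theta}{rr'}.$$
This vector is nonzero and orthogonal to $\theta$. It is not normal to $\Gamma$, since $\theta$ is not tangent to $\Gamma$. The claim follows.

Hence \eqref{kernel} equals $\rho^{-1}k(x,\rho,v)$ with smooth $k\ge0$. Taylor expansion in $\rho$ represents it asymptotically as a sum of kernels homogeneous in $x'-x$ of degrees $-1,0,1,\dots$. Such a kernel defines a classical pseudodifferential operator of order $1-n$, whose principal symbol is the Fourier transform of the leading term \cite[Chapter 7]{Taylor}.

To compute that term, write $\beta=\theta\cos\psi+\nu\sin\psi$ with a unit vector $\nu\perp\theta$. Then
$$\nabla_xP=\frac{\nu\sin\psi}{r},\qquad d\beta=r\,\delta\big((x-u)\cdot\nu\big)\sin^{n-2}\psi\,d\psi\,d\nu.$$
As a function of $v=x'-x\in\R^n$, the leading term is thus
$$(2\pi)^{1-n}\int_{S^{n-1}}\sigma_+(x,\nu)\,\delta(\nu\cdot v)\,d\nu,$$
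where $\sigma_+$ is \eqref{sigma} with $\psi$ restricted to $(0,\pi)$. Insert $\delta(t)=\frac1{2\pi}\int e^{ipt}dp$, put $\xi=p\nu$, and use $\sigma(x,\omega)=\sigma_+(x,\omega)+\sigma_+(x,-\omega)$. The result is $(2\pi)^{-n}\int e^{iv\cdot\xi}\sigma(x,\omega)|\xi|^{1-n}d\xi$, as required. \qed

\medskip
The argument for the order of $A$, and hence the bound $\|h\|_A\lesssim\|h\|_{-\gamma}$, applies unchanged to any smooth weight $w(x,y)$, of either sign.

\subsection{Proof of Lemma \ref{L:stab}}

The operator $A$ is elliptic near $\Ob$. For a cutoff $\chi$ equal to $1$ near $\Ob$,
$$|\langle\chi Ah,g\rangle|\le\|h\|_A\|\chi g\|_A\lesssim\|h\|_A\|g\|_{-\gamma}.$$
So for $h$ supported close enough to $\Ob$, the elliptic estimate gives
$$\|h\|_{-\gamma}\lesssim\|\chi Ah\|_\gamma+\|h\|_{-\gamma-1}\lesssim\|h\|_A+\|h\|_{-\gamma-1}.$$
If the lemma fails, there are $h_j$ supported within $1/j$ of $\Ob$ with $\|h_j\|_{-\gamma}=1$ and $\|h_j\|_A\to0$. A subsequence converges in $H^{-\gamma-1}$ to some $h\ne0$, supported in $\Ob$, with $Ah=0$ near $\Ob$. By ellipticity $h$ is smooth. Then $\|h\|_A=0$, which contradicts injectivity. \qed

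\subsection{Proof of Proposition \ref{P:inj}}

Let $\kappa Cf=0$, let $u$ be full, and put $g(\theta)=\int_0^\infty f(u+r\theta)\,w\,r^{n-2}dr$. For an open set of $\beta$ and every integer $l\ge0$,
$$\int_{S^{n-1}}g(\theta)(\beta\cdot\theta)^l\,d\theta=\int_0^\pi Cf(u,\beta,\psi)\cos^l\psi\,d\psi=0.$$
The left side is a homogeneous polynomial in $\beta$, so it vanishes identically. All moments of $g$ therefore vanish, and $g=0$.

If $w=1$, the integral of $g$ over $S^{n-1}\cap\omega^\perp$ is the Radon transform $\mathcal Rf(\omega,u\cdot\omega)$. For the physical weight with $a=0$, pairing $\int_0^\infty f(u+r\theta)dr$ with $\delta^{(n-2)}(\omega\cdot\theta)$ gives $\pm\partial_p^{n-2}\mathcal Rf(\omega,p)$ at $p=u\cdot\omega$ (Grangeat's formula). Since $\mathcal Rf$ has compact support, $f=0$ in both cases.

In the second part, $g=0$ means that the attenuated ray transform of $f$ vanishes on the rays directed towards $u$. It thus vanishes on all oriented lines parallel to the given plane. Novikov's theorem \cite{Novikov} states that the planar attenuated ray transform is injective for smooth compactly supported $a$ and $f$. Applying it in each parallel plane gives $f=0$. \qed

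\subsection{Proof of Proposition \ref{P:attain}}

We treat both parts at once. Let $T$ be a linear map into an $L^2$ space and $\Pi$ an orthogonal projection in that space. Assume that, for some $t>0$ and all $h$ supported near $\Ob$,
\begin{equation}\label{gal}
\|Th\|\asymp\|h\|_{-t},\qquad\|(1-\Pi)Th\|\lesssim\eps\|h\|_{1-t}.
\end{equation}
Assume also that for each $g$ in the range of $\Pi$, the data give an unbiased estimate of $\langle Tf,g\rangle$ with variance $\lesssim\|g\|^2/N'$. We claim that for large dyadic $R$ with $\eps R$ small, some estimator has squared error
\begin{equation}\label{galrisk}
\lesssim R^{-2s}+R^{n+2t}/N'.
\end{equation}

Take a sufficiently regular, compactly supported orthonormal multiresolution analysis, and let $P$ be its projection at scale $1/R$. Let $X_R$ be spanned by the $O(R^n)$ scaling functions at this scale whose supports meet $\Ob$. The wavelet characterization of Sobolev spaces \cite{Meyer} gives, for $h\in X_R$ and $f\in\mathcal F$,
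\begin{gather*}
\|h\|_{1-t}\lesssim R\|h\|_{-t},\qquad\|h\|_0\lesssim R^t\|h\|_{-t},\\
\|f-Pf\|_0+R^t\|f-Pf\|_{-t}\lesssim R^{-s}.
\end{gather*}
By \eqref{gal}, $\|\Pi Th\|\gtrsim R^{-t}\|h\|_0$ on $X_R$. So $\Pi T|_{X_R}$ has a left inverse $K$ of norm $O(R^t)$. Estimating the coordinates of $K\Pi Tf$ in an orthonormal basis of $X_R$ costs a total variance $O(R^{n+2t}/N')$. The bias is $K\Pi T(f-Pf)-(f-Pf)$, which has norm $O(R^{-s})$. This proves \eqref{galrisk}.

For the first part, let $Th(u,\theta)=|\theta\cdot\mathbf n(u)|\int_0^\infty h(u+r\theta)\,dr$ and $t=1/2$. Divide $S^{n-1}$ into $J\asymp\eps^{1-n}$ cells, uniformly bi-Lipschitz to cubes of side $\eps$, and let $\Pi$ average in $\theta$ over each cell. The first estimate in \eqref{gal} is the standard one for the X-ray transform \cite[Theorem II.5.1]{Natterer}. The second follows from Poincar\'e's inequality, because $\nabla_\theta Th$ is a bounded combination of the X-ray transforms of $h$, $\partial_jh$ and $x_i\partial_jh$. Use $J$ stages of duration $N/J$, and in each let the collimator admit one cell of directions. Then $N'\asymp N\eps^{n-1}$. With $\eps$ a small multiple of $1/R$, \eqref{galrisk} becomes $R^{-2s}+R^{2n}/N$, and we take $R\asymp N^{1/(2s+2n)}$.

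For the second part, let $T=\kappa C$, acting into $L^2(Y)$, with $t=\gamma$ and $N'=N$. Let $\Pi$ average in $\psi$ over each bin. The first estimate in \eqref{gal} is Lemma \ref{L:stab} for the acceptance $\kappa^2b$, which records the same cones. Integrating by parts in \eqref{cone},
$$\partial_\psi Ch=\int\operatorname{div}\big(h\,w\,r\,\nabla_x\Psi\big)\,\delta(\psi-\Psi)\,dx.$$
This is a sum of cone transforms of $h$ and $\partial_jh$, with weights that are smooth on the cones in $\supp\kappa$. Hence $\|\partial_\psi Th\|\lesssim\|h\|_{1-\gamma}$, and Poincar\'e's inequality gives the second estimate. Now \eqref{galrisk} reads $R^{-2s}+R^{2n-1}/N$, and we take $R$ to be a small multiple of $N^{1/(2s+2n-1)}$. \qed

\section{Conclusions and Remarks}

The information density \eqref{sigma} determines the optimal inversion filter, the smallest reconstruction error and the detection threshold of a Compton camera. In both reconstruction and detection, the orders obtained are out of reach of mechanical collimation.

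We close with the scope of these results.
\begin{itemize}
\item The improvement in the exponent requires the angular resolution to keep pace with the image resolution. If the resolution stays at $\eps$, Theorem \ref{T:barrier} limits the advantage to a factor $O(1/\eps)$ in exposure. This remains true if masks are added to the Compton camera.
\item The background and the attenuation are assumed known. The lower bounds remain valid without this knowledge, but our estimators and tests use it.
\item The constant $\mathcal P(V)$ is exact in the limit $\eta\to0$. For fixed $\eta$, it is determined within the factor $1+c_0\eta$.
\item Our detectors are hypersurfaces. For the curve arrays in $\R^3$ suggested in \cite{T15}, the transversality used in Lemma \ref{L:normal} fails, and we have not determined the exact constants.
\end{itemize}

\end{document}
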